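\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Db}{D^b\mathrm{Coh}}
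\newcommand{\norm}[1]{\lVert #1\rVert}

\title[An optimal bound for Gromov--Yomdin type theorems]{An optimal displacement bound for Gromov--Yomdin type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbacovi and Kim proved that the mass growth of an autoequivalence is the logarithm of its spectral radius if it preserves a stability condition up to the action of $\widetilde{GL}^+(2,\bR)$.
We show that no invariant stability condition is needed: it suffices that, up to rotation, the iterates move phases by uniformly less than $1$.
We also prove the equality in a critical case, which covers the autoequivalences fixing a reduced stability condition, and we show that the constant $1$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gromov--Yomdin type theorems}

By the work of Gromov \cite{Gro} and Yomdin \cite{Yom}, the topological entropy of an automorphism of a smooth complex projective variety is the logarithm of its spectral radius on cohomology.
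For an autoequivalence $\Phi$ of a triangulated category $\cD$, there are two substitutes for the topological entropy: the {\em categorical entropy} $h_t(\Phi)$, and the {\em mass growth} $h_{\sigma,t}(\Phi)$ with respect to a stability condition $\sigma\in\Stab_\Gamma(\cD)$ \cite{DHKK,Ike}.
Let $\rho(\Phi)$ be the spectral radius of $\Phi$ on the lattice $\Gamma$.
Ikeda \cite{Ike} proved that
\begin{equation*}
\log\rho(\Phi)\leq h_{\sigma,0}(\Phi)\leq h_0(\Phi).
\end{equation*}
Kikuta--Takahashi \cite{KT} conjectured that the outer terms agree when $\cD$ is the derived category of a smooth projective variety and $\Gamma$ is its numerical Grothendieck group $\cN(\cD)$.
This fails in general \cite{Fan1,Ouc}, so some hypothesis has to replace holomorphicity.

Barbacovi--Kim call a triple $(\Phi,\sigma,g)$, with $g=(M_g,f_g)\in\widetilde{GL}^+(2,\bR)$, {\em compatible} if $\Phi\cdot\sigma=\sigma\cdot g$.
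In their theorem below, $h^\mathrm{pol}_{\sigma,t}$ is the polynomial mass growth and $s$ is the polynomial growth rate of a linear map (see Section \ref{growth-sec}).

\begin{thm}[{\cite[Theorem 3.3]{BK}}]\label{bk-thm}
If $(\Phi,\sigma,g)$ is compatible and the image of $Z_\sigma$ spans $\bC$ over $\bR$, then $h_{\sigma,0}(\Phi)=\log\rho(\Phi)=\log\rho(M_g)$ and $h^\mathrm{pol}_{\sigma,0}(\Phi)=s(\Phi)=s(M_g)$.
\end{thm}

The closest later work is that of Yoshida \cite{Yos}, on numerical stability conditions on smooth projective varieties which satisfy the {\em mass--Hom bound} of \cite{HLR}.
He proves that $h_t(\Phi)=h_{\sigma,t}(\Phi)$ for them.
He also proves that $h_0(\Phi)=\log\rho(\Phi)$ if infinitely many iterates of $\Phi$ send a fixed finite generating set to semistable objects.
From this he derives the equality for varieties with finite Albanese morphism; see also \cite{Fan2} for abelian varieties.

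Both criteria require iterates of some objects to be semistable, so that their masses can be read off from their classes.
The criteria of this paper do not.

\subsection{Motivation from circle homeomorphisms}

We use Bridgeland's distance between slicings \cite[Section 6]{Bri} and its version modulo rotations:
\begin{equation*}
d(\sigma,\tau)\coloneqq\sup_{0\neq E\in\cD}\max_{\pm}\lvert\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)\rvert,\qquad
\bar d(\sigma,\tau)\coloneqq\inf_{\alpha\in\bR}d(\sigma,\tau\cdot\alpha).
\end{equation*}
Neither of them involves masses.

For a compatible triple we have $\phi_\sigma^\pm(\Phi^nE)=f_g^n(\phi^\pm_\sigma(E))$, and $f_g$ lifts a homeomorphism of $\bR/\bZ$.
Let $\nu$ be the translation number of $f_g$.
As Poincar\'e observed, the periodic function $f_g^n-\mathrm{id}$ has oscillation less than $1$ and takes the value $n\nu$.
Hence
\begin{equation}\label{poincare}
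\bar d(\Phi^n\cdot\sigma,\sigma)<\tfrac12\quad\text{and}\quad d(\Phi^n\cdot\sigma,\sigma\cdot n\nu)<1\qquad(n\in\bZ).
\end{equation}
We will see that each of these two conditions alone implies $h_{\sigma,0}(\Phi)=\log\rho(\Phi)$, and that $\frac12$ can be replaced by any constant less than $1$.

\subsection{Main results}

In the first three theorems, $\cD$ is any triangulated category, $\sigma\in\Stab_\Gamma(\cD)$ is arbitrary, and $\Phi$ is any autoequivalence acting on $\Gamma$.

\begin{thm}[see Section \ref{ball-sec}]\label{main-ball}
We have the following:
\begin{enumerate}
\item If $\liminf_{n\to\infty}\bar d(\Phi^n\cdot\sigma,\sigma)<1$, then the limit $\nu=\lim_{n\to\infty}\phi_\sigma^\pm(\Phi^nE)/n$ exists, does not depend on $E\neq0$ or on the sign, and
\begin{equation*}
h_{\sigma,t}(\Phi)=\log\rho(\Phi)+\nu t\qquad(t\in\bR).
\end{equation*}
\item If $\limsup_{n\to\infty}\bar d(\Phi^n\cdot\sigma,\sigma)<1$, then moreover $h^\mathrm{pol}_{\sigma,t}(\Phi)=s(\Phi)$ for all $t\in\bR$.
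\end{enumerate}
\end{thm}

This extends Theorem \ref{bk-thm} (see Remark \ref{recover}).
Under our hypothesis, the phases of an iterate of a semistable object may spread over an interval of length almost $2$, so the central charges of its semistable factors can cancel.
We deal with this through the following inequality, in which $\norm{Z_\tau}_\sigma$ is the supremum of $\lvert Z_\tau(A)\rvert/\lvert Z_\sigma(A)\rvert$ over all $\sigma$-semistable objects $A$.

\begin{thm}[see Section \ref{mass-sec}]\label{main-mass}
Let $\tau\in\Stab_\Gamma(\cD)$ satisfy $d(\sigma,\tau)\leq D<1$.
Then, for every $E\in\cD$,
\begin{equation*}
m_\tau(E)\leq\frac{12}{(1-D)^3}\,\norm{Z_\tau}_\sigma\, m_\sigma(E).
\end{equation*}
\end{thm}

The constant blows up as $D\to1$, so a further argument is needed when the displacements approach $1$.

\begin{dfn}\label{triple}
For $\nu\in\bR$, we call $(\Phi,\sigma,\nu)$ a {\em Poincar\'e triple} if
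\begin{equation*}
d(\Phi^n\cdot\sigma,\sigma\cdot n\nu)\leq1
\end{equation*}
for all $n\geq1$, and the inequality is strict for at least one $n\geq1$.
\end{dfn}

\begin{thm}[see Section \ref{critical-sec}]\label{main-critical}
If $(\Phi,\sigma,\nu)$ is a Poincar\'e triple, then $h_{\sigma,t}(\Phi)=\log\rho(\Phi)+\nu t$ for all $t\in\bR$.
\end{thm}

This applies whenever $\Phi$ fixes, up to scaling and shift, a {\em reduced stability condition} in the sense of C.~Li \cite{LiC}.
For instance, every automorphism of a smooth complex projective surface belongs to a Poincar\'e triple, while those of positive entropy are not compatible with any numerical stability condition (see Example \ref{surface}).
If $\cD$ is saturated and $\sigma$ has a mass--Hom bound, Theorems \ref{main-ball} and \ref{main-critical} also compute the categorical entropy (see Corollary \ref{cat-cor}).

The strict inequality cannot be dropped from Theorem \ref{main-ball} (1) or from Definition \ref{triple}.

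\begin{thm}[see Section \ref{quiver-sec}]\label{main-sharp}
There exist $\cD$, an algebraic stability condition $\sigma\in\Stab_\Gamma(\cD)$ and an autoequivalence $\Phi$ such that
\begin{equation*}
d(\Phi^n\cdot\sigma,\sigma)\leq1\ \text{ for all }n\in\bZ\qquad\text{and}\qquad h_{\sigma,0}(\Phi)>\log\rho(\Phi).
\end{equation*}
There is one such example in which $\cD$ is the derived category of an acyclic quiver, and another in which $\cD$ is numerically finite and $\Gamma=\cN(\cD)$.
\end{thm}

One might hope that any finite bound suffices when $\cD$ is saturated and $\Gamma=\cN(\cD)$.
Using the phantom category of Krah \cite{Kra}, we show that this is false as well.

\begin{thm}[see Section \ref{phantom-sec}]\label{main-phantom}
There exist a saturated category $\cD$ with a full exceptional collection, an algebraic stability condition $\sigma$ with $\Gamma=K(\cD)=\cN(\cD)$, and an autoequivalence $\Phi$ acting trivially on $K(\cD)$, such that $\sup_n d(\Phi^n\cdot\sigma,\sigma)<\infty$ and $h_{\sigma,0}(\Phi)>0$.
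\end{thm}

\subsection{Conventions}

Triangulated categories are nonzero, essentially small and linear over a field, which is $\bC$ in Section \ref{examples}.
Functors are exact, and derived where appropriate.
{\em Saturated} means having a smooth and proper dg enhancement.
We call $\cD$ {\em numerically finite} if all $\Hom^\bullet(E,F)$ are finite dimensional and $\cN(\cD)\coloneqq K(\cD)/\{a\mid\chi(a,-)=0\}$ has finite rank.

We fix a surjection $v:K(\cD)\to\Gamma$ onto a lattice of finite rank, and a norm on $\Gamma\otimes\bR$.
Every stability condition has the support property with respect to $v$.
We write $\Aut_\Gamma(\cD)$ for the group of autoequivalences $\Phi$ which induce an automorphism $[\Phi]_\Gamma$ of $\Gamma$.

\section{Dynamical invariants}

\subsection{Stability conditions}

We refer to \cite{Bri} for the basic theory.
Let $\sigma=(Z_\sigma,\cP_\sigma)\in\Stab_\Gamma(\cD)$.
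If $E$ has semistable factors $E_1,\dots,E_k$ of phases $\phi_\sigma^+(E)=\phi_1>\dots>\phi_k=\phi_\sigma^-(E)$, we put
\begin{equation*}
m_{\sigma,t}(E)\coloneqq\sum_i\lvert Z_\sigma(E_i)\rvert e^{\phi_it},\qquad m_\sigma\coloneqq m_{\sigma,0}.
\end{equation*}
For an interval $I$, the objects with all phases in $I$ form an extension closed subcategory $\cP_\sigma(I)$.
We denote by $E_{>b}$, $E_{(a,b]}$ and $E_{\leq a}$ the truncations of $E$ given by its Harder--Narasimhan filtration.

The support property gives a constant $C_\sigma$ such that
\begin{equation}\label{support}
\norm{v(E)}\leq C_\sigma m_\sigma(E)\qquad(E\in\cD),
\end{equation}
and it gives a positive lower bound for the masses of nonzero objects.
By \cite[Proposition 3.3]{Ike}, every exact triangle $E'\to E\to E''$ satisfies
\begin{equation}\label{triangle}
m_\sigma(E)\leq m_\sigma(E')+m_\sigma(E'').
\end{equation}
If $0\leq r<\frac12$ and $E\in\cP_\sigma[\psi-r,\psi+r]$, then summing over the semistable factors gives
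\begin{equation}\label{sector}
\cos(\pi r)\,m_\sigma(E)\leq\Re\bigl(e^{-i\pi\psi}Z_\sigma(E)\bigr)\leq\lvert Z_\sigma(E)\rvert.
\end{equation}

The actions of $\Phi\in\Aut_\Gamma(\cD)$ and $\alpha\in\bC$ are
\begin{equation*}
\Phi\cdot\sigma=(Z_\sigma\circ[\Phi]_\Gamma^{-1},\Phi\cP_\sigma),\qquad
\sigma\cdot\alpha=(e^{-i\pi\alpha}Z_\sigma,\cP_\sigma(\,\cdot+\Re\alpha)).
\end{equation*}
They commute and preserve $d$.
For $\alpha\in\bR$ and $\tau=\Phi^{-1}\cdot\sigma\cdot\alpha$ we have
\begin{equation}\label{transport}
m_\tau(E)=m_\sigma(\Phi E),\qquad\phi_\tau^\pm(E)=\phi_\sigma^\pm(\Phi E)-\alpha,\qquad d(\sigma,\tau)=d(\Phi\cdot\sigma,\sigma\cdot\alpha).
\end{equation}
By \cite[Lemma 6.1]{Bri}, two stability conditions satisfy $d(\sigma,\tau)\leq D$ if and only if $\cP_\tau(\phi)\subset\cP_\sigma[\phi-D,\phi+D]$ for all $\phi$.

\begin{ex}\label{algebraic}
Suppose that $S_1,\dots,S_k$ generate $\cD$ as a triangulated category, that $\Hom^{<0}(S_i,S_j)=0$, and that $\dim\Hom(S_i,S_j)=\delta_{ij}$.
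Their extension closure $\cB$ is then the heart of a bounded t-structure \cite[1.3.13 and 1.3.14]{BBD}.
It has finite length, and the $S_i$ are its simple objects.
Any homomorphism $Z:\Gamma\to\bR$ with all $Z(S_i)>0$ defines a stability condition with $\cP(n)=\cB[n]$ for $n\in\bZ$ and no other phases.
It is {\em algebraic}, that is, its heart has finite length and finitely many simple objects.
\end{ex}

\subsection{Mass growth}\label{growth-sec}

Following \cite{Ike,FFO}, for $\Phi\in\Aut_\Gamma(\cD)$ we set
\begin{align*}
h_{\sigma,t}(\Phi)&\coloneqq\sup_{E\neq0}\limsup_{n\to\infty}\frac{\log m_{\sigma,t}(\Phi^nE)}{n},\\
h^\mathrm{pol}_{\sigma,t}(\Phi)&\coloneqq\sup_{E\neq0}\limsup_{n\to\infty}\frac{\log m_{\sigma,t}(\Phi^nE)-nh_{\sigma,t}(\Phi)}{\log n}.
\end{align*}
For an invertible linear map $M$, the spectral radius $\rho(M)$ and the polynomial growth rate $s(M)$ are characterized by $\norm{M^n}\asymp n^{s(M)}\rho(M)^n$.
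For $M=[\Phi]_\Gamma$ we denote them by $\rho(\Phi)$ and $s(\Phi)$.
We will also use the {\em dilatation}
\begin{equation*}
L_\sigma(\Phi)\coloneqq\sup_{E\neq0}\frac{m_\sigma(\Phi E)}{m_\sigma(E)}\in(0,\infty].
\end{equation*}
By \eqref{triangle}, it is enough to take the supremum over semistable objects.

Let $G_0$ be a direct sum of objects whose classes form a basis of $\Gamma$.
By \eqref{support}, there is a constant $C$ independent of $\Phi$ such that
\begin{equation}\label{yomdin}
\norm{[\Phi]_\Gamma}\leq C\,m_\sigma(\Phi G_0)\leq C\,m_\sigma(G_0)L_\sigma(\Phi).
\end{equation}
In particular $h_{\sigma,0}(\Phi)\geq\log\rho(\Phi)$.
The next lemma reduces our task to an upper bound for the dilatation.

\begin{lem}\label{reduction}
Suppose there is an infinite set $I$ of positive integers such that
\begin{equation*}
\bar d(\Phi^n\cdot\sigma,\sigma)\leq1\quad(n\in I)\qquad\text{and}\qquad\limsup_{I\ni n\to\infty}\frac{\log L_\sigma(\Phi^n)}{n}\leq\log\rho(\Phi).
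\end{equation*}
Then the sequences $\phi_\sigma^\pm(\Phi^kE)/k$, for $E\neq0$, have a common limit $\nu$, and $h_{\sigma,t}(\Phi)=\log\rho(\Phi)+\nu t$.
Moreover $d(\Phi^n\cdot\sigma,\sigma\cdot n\nu)\leq4$ for $n\in I$.
\end{lem}

\begin{proof}
For $n\in I$, choose $\alpha_n\in\bR$ with $d(\Phi^n\cdot\sigma,\sigma\cdot\alpha_n)\leq2$.
If $k=qn+j$ with $0\leq j<n$, then
\begin{equation*}
\lvert\phi_\sigma^\pm(\Phi^kE)-\phi_\sigma^\pm(\Phi^jE)-q\alpha_n\rvert\leq2q,\qquad m_\sigma(\Phi^kE)\leq L_\sigma(\Phi^n)^q\,m_\sigma(\Phi^jE).
\end{equation*}
By the first inequality, all limit points of all the sequences $\phi_\sigma^\pm(\Phi^kE)/k$ lie within $2/n$ of $\alpha_n/n$.
As $I$ is infinite, they are all equal to one number $\nu$.
We get $\lvert\alpha_n-n\nu\rvert\leq2$, which proves the last claim.

The second inequality gives $h_{\sigma,0}(\Phi)\leq\frac1n\log L_\sigma(\Phi^n)$ for $n\in I$, so $h_{\sigma,0}(\Phi)=\log\rho(\Phi)$.
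Finally $m_{\sigma,t}(\Phi^kE)=m_\sigma(\Phi^kE)e^{k\nu t+o(k)}$.
\end{proof}

\section{Comparison of masses}

\subsection{Common truncations}\label{common-sec}

Fix a possibly infinite family of stability conditions $\sigma_j=(Z_j,\cP_j)\in\Stab_\Gamma(\cD)$, indexed by a set containing $0$, and write $m_j\coloneqq m_{\sigma_j}$.
Suppose we are given numbers $r_j\geq0$ with
\begin{equation}\label{radii}
r_0<\tfrac12\qquad\text{and}\qquad d(\sigma_j,\sigma_k)\leq r_j+r_k\quad\text{for all }j,k.
\end{equation}
We construct t-structures which are within $r_j$ of $\sigma_j$ for all $j$ at once.
For $\psi\in\bR$, put
\begin{equation*}
\cV_\psi\coloneqq\bigcap_j\cP_j(\leq\psi+r_j),\qquad\cU_\psi\coloneqq\{U\in\cD\mid\Hom(U,\cV_\psi)=0\}.
\end{equation*}
Intersections of t-structures were studied by Bondal \cite{Bon}.
The formula above imitates the way one finds a common point of a family of balls in a lattice with an $\bR$-action (see \cite{Hae}).
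The proof of Lemma \ref{truncation} uses the standard passage from torsion pairs to t-structures \cite{HRS}.

Both subcategories are extension closed, and $\cU_\psi[1]\subset\cU_\psi$, $\cV_\psi[-1]\subset\cV_\psi$.
For every $j$ we have
\begin{equation}\label{sandwich}
\begin{gathered}
\cP_j(\leq\psi-r_j)\subset\cV_\psi\subset\cP_j(\leq\psi+r_j),\\
\cP_j(>\psi+r_j)\subset\cU_\psi\subset\cP_j(>\psi-r_j).
\end{gathered}
\end{equation}
The first line follows from \eqref{radii}, and the second is obtained from it by taking left orthogonals.
The second line shows that $\Hom(\cU_\psi,V)=0$ implies $V\in\cV_\psi$.

\begin{lem}\label{truncation}
Every $E\in\cD$ fits into an exact triangle $T\to E\to Q$ with $T\in\cU_\psi$ and $Q\in\cV_\psi$, unique up to isomorphism.
Moreover, for each $j$ with $r_j<\frac12$, there is an exact triangle $E_{>\psi+r_j}\to T\to T'$ with
\begin{equation*}
m_j(T')\leq\frac{m_j(E_{(\psi-r_j,\psi+r_j]})}{\cos\pi r_j},
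\end{equation*}
where the truncations are taken with respect to $\sigma_j$.
In particular $m_j(T)\leq m_j(E)/\cos\pi r_j$.
\end{lem}

\begin{proof}
Uniqueness follows from $\Hom(\cU_\psi,\cV_\psi)=\Hom(\cU_\psi,\cV_\psi[-1])=0$.
It is therefore enough to construct both triangles for a given $j$ with $r_j<\frac12$.
Put $a=\psi-r_j$ and $b=\psi+r_j$.
Since $b-a<1$, the object $F\coloneqq E_{(a,b]}$ lies in the abelian category $\cA\coloneqq\cP_j(b-1,b]$.

The subcategory $\cU_\psi\cap\cA$ is contained in $\cP_j(a,b]$ and is closed under extensions.
It is also closed under quotients in $\cA$, because $\cA[1]\subset\cP_j(>b)\subset\cU_\psi$.
Let $\ell\coloneqq\Re(e^{-i\pi\psi}Z_j)$.
If a subobject $T'\subset F$ lies in $\cU_\psi$, then $T'$ and $F/T'$ both lie in $\cP_j(a,b]$, so \eqref{sector} gives
\begin{equation}\label{sub-bound}
\cos(\pi r_j)\,m_j(T')\leq\ell(T')\leq\ell(F)\leq m_j(F).
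\end{equation}
In a strictly increasing chain of such subobjects, the successive quotients are nonzero objects of $\cP_j(a,b]$.
Thus $\ell$ increases by at least a fixed positive amount at each step, and the chain is finite by \eqref{sub-bound}.
Let $T'$ be a maximal such subobject and put $Q'\coloneqq F/T'$.

We claim that $Q'\in\cV_\psi$.
Otherwise there is a nonzero morphism $U\to Q'$ with $U\in\cU_\psi$, and it factors through $U_{\leq b}$.
The triangle $U\to U_{\leq b}\to U_{>b}[1]$ shows that $U_{\leq b}\in\cU_\psi$, and hence $U_{\leq b}\in\cA$.
The image of $U_{\leq b}\to Q'$ is then a nonzero subobject of $Q'$ lying in $\cU_\psi$.
Its preimage in $F$ contradicts the maximality of $T'$.

Complete the composite $E_{>a}\to F\to Q'$ to a triangle $T\to E_{>a}\to Q'$, and let $Q$ be the cone of $T\to E_{>a}\to E$.
The octahedral axiom gives triangles $E_{>b}\to T\to T'$ and $Q'\to Q\to E_{\leq a}$.
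So $T\in\cU_\psi$ and $Q\in\cV_\psi$ by \eqref{sandwich}.
The estimates follow from \eqref{sub-bound} and \eqref{triangle}.
\end{proof}

\begin{prop}\label{decomposition}
Let $N\geq1$.
Every $\sigma_0$-semistable object $E$ is an iterated extension of objects $A_1,\dots,A_N$ with the following properties:
\begin{enumerate}
\item There are $\theta_i\in\bR$ such that $A_i\in\cP_j[\theta_i-r_j-\frac1{2N},\theta_i+r_j+\frac1{2N}]$ for all $i$ and $j$.
\item $\sum_im_0(A_i)\leq 2N\,m_0(E)/\cos\pi r_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi$ be the phase of $E$ and put $\psi_i=\phi-\frac12+\frac iN$ for $0\leq i\leq N$.
Let $T_i\to E\to Q_i$ be the triangle of Lemma \ref{truncation} for $\psi_i$.
Since $r_0<\frac12$, we have $T_0=E$ and $T_N=0$ by \eqref{sandwich}.
As $\cU_{\psi_i}\subset\cU_{\psi_{i-1}}$, the morphism $T_i\to E$ factors through $T_{i-1}$.
Let $A_i$ be the cone of $T_i\to T_{i-1}$.
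The triangles
\begin{equation*}
T_{i-1}\to A_i\to T_i[1],\qquad Q_{i-1}[-1]\to A_i\to Q_i
\end{equation*}
show that $A_i\in\cU_{\psi_{i-1}}\cap\cV_{\psi_i}$.
By \eqref{sandwich}, this gives (1) with $\theta_i=\psi_i-\frac1{2N}$.
For (2), use $m_0(A_i)\leq m_0(T_{i-1})+m_0(T_i)$ and Lemma \ref{truncation}.
\end{proof}

\subsection{Mass inequality}\label{mass-sec}

\begin{proof}[Proof of Theorem \ref{main-mass}]
By \eqref{triangle}, we may assume that $E$ is $\sigma$-semistable.
Apply Proposition \ref{decomposition} with $\sigma_0=\sigma$, $\sigma_1=\tau$, $r_0=r_1=D/2$ and $N=\lceil2/(1-D)\rceil\leq3/(1-D)$.
The $\tau$-phases of $A_i$ are within $\frac D2+\frac1{2N}\leq\frac{1+D}4$ of $\theta_i$.
Since $\sin\pi x\geq2x$ on $[0,\frac12]$, we have $\cos\frac{\pi(1+D)}4\geq\frac{1-D}2$ and $\cos\frac{\pi D}2\geq1-D$.
Note also that $\lvert Z_\tau(A)\rvert\leq\norm{Z_\tau}_\sigma m_\sigma(A)$ for every object $A$.
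By \eqref{triangle} and \eqref{sector},
\begin{align*}
m_\tau(E)\leq\sum_im_\tau(A_i)
&\leq\frac{2}{1-D}\sum_i\lvert Z_\tau(A_i)\rvert\\
&\leq\frac{2\norm{Z_\tau}_\sigma}{1-D}\sum_im_\sigma(A_i)
\leq\frac{12\norm{Z_\tau}_\sigma}{(1-D)^3}\,m_\sigma(E).\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{uniform}
Fix $\sigma$ and $D<1$.
As $\Phi$ ranges over the elements of $\Aut_\Gamma(\cD)$ with $\bar d(\Phi\cdot\sigma,\sigma)<D$, we have
\begin{equation*}
L_\sigma(\Phi)\asymp m_\sigma(\Phi G_0)\asymp\norm{[\Phi]_\Gamma}\asymp\norm{Z_\sigma\circ[\Phi]_\Gamma},
\end{equation*}
with constants independent of $\Phi$.
\end{cor}

\begin{proof}
Choose $\alpha\in\bR$ with $d(\Phi\cdot\sigma,\sigma\cdot\alpha)<D$ and put $\tau=\Phi^{-1}\cdot\sigma\cdot\alpha$.
By \eqref{support}, we have $\norm{Z_\tau}_\sigma\leq C_\sigma\norm{Z_\sigma\circ[\Phi]_\Gamma}$.
So Theorem \ref{main-mass} and \eqref{transport} give
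\begin{equation*}
L_\sigma(\Phi)\leq C\norm{Z_\sigma\circ[\Phi]_\Gamma}\leq C\norm{Z_\sigma}\,\norm{[\Phi]_\Gamma}
\end{equation*}
with $C=12C_\sigma(1-D)^{-3}$.
The remaining inequalities are \eqref{yomdin}.
\end{proof}

\section{Gromov--Yomdin type theorems}

\subsection{Displacement less than one}\label{ball-sec}

\begin{proof}[Proof of Theorem \ref{main-ball}]
(1)
Choose $D<1$ such that $I=\{n\geq1\mid\bar d(\Phi^n\cdot\sigma,\sigma)<D\}$ is infinite.
By Corollary \ref{uniform}, $L_\sigma(\Phi^n)\asymp n^{s(\Phi)}\rho(\Phi)^n$ for $n\in I$.
Hence Lemma \ref{reduction} applies.

(2)
Now we can choose $D$ so that $I$ contains all large $n$.
For fixed $E\neq0$ and $t$, the last claim of Lemma \ref{reduction} gives $m_{\sigma,t}(\Phi^nE)\asymp e^{n\nu t}m_\sigma(\Phi^nE)$.
By Corollary \ref{uniform}, $m_\sigma(\Phi^nE)=O(n^{s(\Phi)}\rho(\Phi)^n)$, and this order is attained for $E=G_0$.
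Together with (1), this gives $h^\mathrm{pol}_{\sigma,t}(\Phi)=s(\Phi)$.
\end{proof}

\begin{rmk}\label{recover}
By \eqref{poincare}, Theorem \ref{main-ball} applies to every compatible triple, with no condition on the image of $Z_\sigma$.
If the image spans $\bC$, then $\norm{Z_\sigma\circ[\Phi]_\Gamma^n}=\norm{M_g^n\circ Z_\sigma}\asymp\norm{M_g^n}$.
Corollary \ref{uniform} then gives $\rho(\Phi)=\rho(M_g)$ and $s(\Phi)=s(M_g)$, so we recover all of Theorem \ref{bk-thm}.
\end{rmk}

\subsection{Critical case}\label{critical-sec}

For a Poincar\'e triple, Proposition \ref{decomposition} only produces pieces whose iterates have phases in intervals of length slightly more than $1$.
The mass of such an iterate is not controlled by its class.
We therefore follow the class of its upper truncation, and show that this class evolves almost linearly.

\begin{prop}\label{narrow}
Suppose $d(\Phi\cdot\sigma,\sigma\cdot\nu)<1$.
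For every $\varepsilon>0$ there are $\delta\in(0,\frac16]$ and $C>0$ with the following property.
If $A\in\cD$ and $\theta\in\bR$ satisfy
\begin{equation*}
\Phi^kA\in\cP_\sigma\bigl[\theta+k\nu-\tfrac12-\delta,\ \theta+k\nu+\tfrac12+\delta\bigr]\qquad\text{for all }k\geq0,
\end{equation*}
then $m_\sigma(\Phi^kA)\leq C(\rho(\Phi)+\varepsilon)^k\,m_\sigma(A)$ for all $k\geq0$.
\end{prop}

\begin{proof}
Put $m=m_\sigma$, $r=\frac12d(\Phi\cdot\sigma,\sigma\cdot\nu)<\frac12$ and $\kappa=\rho(\Phi)+\varepsilon/2$.
Choose the norm on $\Gamma\otimes\bR$ so that $\norm{[\Phi]_\Gamma}\leq\kappa$.
The constants $C_1,\dots,C_5$ below do not depend on $\delta$, $A$, $\theta$ or $k$.
Write $\theta_k=\theta+k\nu$, $X_k=\Phi^kA$ and
\begin{gather*}
X_k^+=(X_k)_{>\theta_k+r},\qquad X_k^0=(X_k)_{(\theta_k-r,\theta_k+r]},\qquad X_k^-=(X_k)_{\leq\theta_k-r},\\
u_k=\norm{v(X_k^+)},\qquad w_k=\norm{v(X_k)}.
\end{gather*}
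By \eqref{support}, we have $u_0\leq C_\sigma m(A)$ and $w_k\leq C_\sigma\kappa^km(A)$.

Apply Lemma \ref{truncation} to $X_k$, with $\sigma_0=\sigma$, $\sigma_1=\Phi^{-1}\cdot\sigma\cdot\nu$, $r_0=r_1=r$ and $\psi=\theta_k$.
Its conclusions for $j=0$ and $j=1$ concern the same object $T$.
By \eqref{support} and \eqref{transport}, they give
\begin{equation*}
\norm{v(T)-v(X_k^+)}\leq\frac{C_\sigma m(X_k^0)}{\cos\pi r},\qquad
\norm{v(\Phi T)-v(X_{k+1}^+)}\leq\frac{C_\sigma m(X_{k+1}^0)}{\cos\pi r}.
\end{equation*}
Consequently
\begin{equation}\label{flux}
u_{k+1}\leq\kappa u_k+C_1\bigl(m(X_k^0)+m(X_{k+1}^0)\bigr).
\end{equation}

Next we bound the error term.
All phases of $X_k$ are within $\frac12+\delta$ of $\theta_k$, so
\begin{equation*}
\Re\bigl(e^{-i\pi\theta_k}Z_\sigma(X_k)\bigr)\geq\cos(\pi r)\,m(X_k^0)-\pi\delta\,m(X_k).
\end{equation*}
Hence $m(X_k^0)\leq C_2(w_k+\delta\,m(X_k))$.
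As $\delta\leq\frac16$, the phases of each of $X_k^\pm$ lie in an interval of length at most $\frac23$, and so $m(X_k^\pm)\leq2\lvert Z_\sigma(X_k^\pm)\rvert$ by \eqref{sector}.
Since $v(X_k^-)=v(X_k)-v(X_k^+)-v(X_k^0)$, we obtain $m(X_k)\leq C_3(u_k+w_k+m(X_k^0))$.
If $C_2C_3\delta\leq\frac12$, these two estimates combine to give
\begin{equation}\label{middle}
m(X_k)\leq C_4(u_k+w_k),\qquad m(X_k^0)\leq C_4(\delta u_k+w_k).
\end{equation}

Substituting \eqref{middle} into \eqref{flux} yields
\begin{equation*}
(1-C_5\delta)u_{k+1}\leq(\kappa+C_5\delta)u_k+C_5\kappa^km(A).
\end{equation*}
Take $\delta$ so small that also $C_5\delta\leq\frac12$ and $(\kappa+C_5\delta)/(1-C_5\delta)\leq\rho(\Phi)+\varepsilon$.
Then $u_{k+1}\leq(\rho(\Phi)+\varepsilon)u_k+2C_5\kappa^km(A)$.
Since $\kappa<\rho(\Phi)+\varepsilon$, it follows that $u_k$ is at most a constant times $(\rho(\Phi)+\varepsilon)^km(A)$.
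The first inequality in \eqref{middle} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-critical}]
Suppose first that $d(\Phi\cdot\sigma,\sigma\cdot\nu)<1$.
Fix $\varepsilon>0$ and take $\delta$ from Proposition \ref{narrow}.
Put
\begin{equation*}
\sigma_k=\Phi^{-k}\cdot\sigma\cdot k\nu\quad(k\geq0),\qquad r_0=\frac{1-\delta}2,\qquad r_k=\frac{1+\delta}2\quad(k\geq1).
\end{equation*}
For $j<k$ we have $d(\sigma_j,\sigma_k)=d(\Phi^{k-j}\cdot\sigma,\sigma\cdot(k-j)\nu)\leq1$, so \eqref{radii} holds.
Apply Proposition \ref{decomposition} with $N=\lceil1/\delta\rceil$ to a $\sigma$-semistable object $E$.
By \eqref{transport}, every $A_i$ satisfies the hypothesis of Proposition \ref{narrow}.
Therefore
\begin{equation*}
m_\sigma(\Phi^kE)\leq\sum_im_\sigma(\Phi^kA_i)\leq\frac{2NC}{\cos\pi r_0}(\rho(\Phi)+\varepsilon)^k\,m_\sigma(E).
\end{equation*}
As $E$ and $\varepsilon$ are arbitrary, $\limsup_k\frac1k\log L_\sigma(\Phi^k)\leq\log\rho(\Phi)$.

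In general, choose $n\geq1$ with $d(\Phi^n\cdot\sigma,\sigma\cdot n\nu)<1$ and apply the above to the Poincar\'e triple $(\Phi^n,\sigma,n\nu)$.
This verifies the hypotheses of Lemma \ref{reduction} for $I=\{n,2n,3n,\dots\}$.
The limit in that lemma is $\nu$ by Definition \ref{triple}.
\end{proof}

\subsection{Saturated case}

A stability condition $\sigma$ on a saturated category has a {\em mass--Hom bound} if for each $F$ there is $C_F$ such that $\dim\Hom(F,E)\leq C_Fm_\sigma(E)$ for all $E$ \cite[Definition 2.7]{HLR}.
Every smooth complex projective variety carries numerical stability conditions with this property \cite{LLL,Che}.
Let $h_t^\mathrm{pol}$ be the polynomial categorical entropy of \cite{FFO}.

\begin{cor}\label{cat-cor}
Suppose $\cD$ is saturated and $\sigma$ has a mass--Hom bound.
Then Theorems \ref{main-ball} and \ref{main-critical} hold with $h_t$ and $h_t^\mathrm{pol}$ in place of $h_{\sigma,t}$ and $h_{\sigma,t}^\mathrm{pol}$.
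\end{cor}

\begin{proof}
We recall the argument of \cite[Section 2]{Yos}.
Let $G$ be a split-generator and $S$ the Serre functor, and put $\epsilon_t(G,E)=\sum_k\dim\Hom(G,E[k])e^{-kt}$.
If $E\in\cP_\sigma(\phi)$ and $\Hom(G,E[k])\neq0$, then $\phi_\sigma^-(G)\leq\phi+k\leq\phi_\sigma^+(SG)$.
Hence $\epsilon_t(G,E)\leq C_tm_{\sigma,t}(E)$ for semistable $E$, and therefore for all $E$.
Since $\epsilon_t(G,\Phi^nG)$ computes $h_t(\Phi)$ \cite[Section 2]{DHKK}, we get $h_t(\Phi)\leq h_{\sigma,t}(\Phi)$.
The reverse inequality follows from $m_{\sigma,t}(E)\leq m_{\sigma,t}(G)\delta_t(G,E)$, where $\delta_t$ is the categorical complexity \cite[Proposition 3.4]{Ike}.
As $\epsilon_t(G,\Phi^nG)$ also computes $h_t^\mathrm{pol}(\Phi)$ \cite[Lemma 2.7]{FFO}, the same two bounds give $h_t^\mathrm{pol}(\Phi)=h_{\sigma,t}^\mathrm{pol}(\Phi)$.
\end{proof}

\subsection{Comparison with translation length}

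Bridgeland's metric is
\begin{equation*}
d_B(\sigma,\tau)=\max\Bigl\{d(\sigma,\tau),\ \sup_{E\neq0}\bigl\lvert\log\bigl(m_\tau(E)/m_\sigma(E)\bigr)\bigr\rvert\Bigr\}.
\end{equation*}
Put $\bar d_B(\sigma,\tau)=\inf_{\alpha\in\bC}d_B(\sigma,\tau\cdot\alpha)$.
If $\Phi$ preserves the connected component of $\sigma$, its {\em stable translation length} is $\tau^s(\Phi)=\lim_n\frac1n\bar d_B(\Phi^n\cdot\sigma,\sigma)$.

\begin{cor}
Suppose $\Phi$ preserves the connected component of $\sigma$ and satisfies the hypothesis of Theorem \ref{main-ball} (1) or of Theorem \ref{main-critical}.
Then
\begin{equation*}
\tau^s(\Phi)=\tfrac12\log\bigl(\rho(\Phi)\rho(\Phi^{-1})\bigr).
\end{equation*}
\end{cor}

\begin{proof}
Minimizing separately over $\Re\alpha$ and $\Im\alpha$, we find
\begin{equation*}
\bar d_B(\Phi^n\cdot\sigma,\sigma)=\max\bigl\{\bar d(\Phi^n\cdot\sigma,\sigma),\ \tfrac12\log\bigl(L_\sigma(\Phi^n)L_\sigma(\Phi^{-n})\bigr)\bigr\}.
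\end{equation*}
The proofs of both theorems apply to $\Phi$ and $\Phi^{-1}$ with the same set $I$.
Along $I$, the first term is at most $1$, and $\frac1n\log L_\sigma(\Phi^{\pm n})\to\log\rho(\Phi^{\pm1})$ by those proofs and \eqref{yomdin}.
\end{proof}

For a compatible triple whose central charge spans $\bC$, this is the formula of \cite[Theorem 3.10]{BK}.

\section{Examples}\label{examples}

\subsection{Reduced stability conditions}

Write $\sigma\sim\tau$ if $\Im Z_\sigma=\Im Z_\tau$ and $d(\sigma,\tau)<1$.
C.~Li proved that this is an equivalence relation on $\Stab_\Gamma(\cD)$ (see \cite[Section 1.2]{LiC}).
Its classes are called {\em reduced stability conditions}.
We use this result only in the present subsection.

\begin{cor}\label{reduced}
Suppose $\Phi\cdot\sigma\sim\sigma\cdot\alpha$ for some $\alpha\in\bC$ with $\nu\coloneqq\Re\alpha\in\bZ$.
Then $(\Phi,\sigma,\nu)$ is a Poincar\'e triple, and so $h_{\sigma,t}(\Phi)=\log\rho(\Phi)+\nu t$.
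\end{cor}

\begin{proof}
As $e^{-i\pi\alpha}$ is real, the action of $\alpha$ preserves $\sim$, and so does that of $\Phi$.
By transitivity, $\Phi^n\cdot\sigma\sim\sigma\cdot n\alpha$ for all $n\geq1$.
In particular $d(\Phi^n\cdot\sigma,\sigma\cdot n\nu)<1$.
\end{proof}

\begin{ex}\label{surface}
Let $f$ be an automorphism of a smooth projective surface $X$, and let $\Gamma=\cN(\Db(X))$.
Each real ample class $\omega$ defines a stability condition $\sigma_\omega$ with central charge $-\mathrm{ch}_2+\frac12\omega^2\mathrm{ch}_0+i\,\omega\cdot\mathrm{ch}_1$, and $\sigma_\omega$ depends continuously on $\omega$ \cite[Theorem 6.10]{MS}.
By construction $f^*\cdot\sigma_\omega=\sigma_{f^*\omega}$.
Join $\omega$ to $f^*\omega$ by a path of ample classes with constant square.
The real part of the central charge is constant along this path.
Subdividing it, we see that $\sigma\coloneqq\sigma_\omega\cdot\frac12$ satisfies $f^*\cdot\sigma\sim\sigma$.
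Thus $(f^*,\sigma,0)$ is a Poincar\'e triple.

On the other hand, suppose $(f^*,\tau,g)$ is compatible for some $\tau\in\Stab_\Gamma(\Db(X))$.
Then $f^*$ fixes the $\tau$-semistable factors of $\mathcal O_X$, so $1$ is an eigenvalue of $M_g$.
Hence $\norm{M_g^n}$ grows at most linearly either as $n\to\infty$ or as $n\to-\infty$.
By \eqref{poincare} and Corollary \ref{uniform}, the same holds for $\norm{[f^*]_\Gamma^n}$, and so $f$ has entropy zero.

The entropy of $f^*$ itself is known from \cite{KT}.
The point of the example is that Poincar\'e triples include holomorphic automorphisms which compatible triples miss.
\end{ex}

\subsection{A wild quiver}\label{quiver-sec}

We now prove Theorem \ref{main-sharp}.
We use an autoequivalence whose growth rate $\lambda$ is not Galois conjugate to $\lambda^{-1}$, as happens for the pseudo-Anosov maps of Arnoux--Yoccoz \cite{AY}.

Assign to the elements $j=0,\dots,13$ of $\bZ/14$ the heights
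\begin{equation*}
h(j)=0,\,3,\,6,\,9,\,5,\,8,\,11,\,7,\,3,\,6,\,2,\,5,\,1,\,4.
\end{equation*}
Going around the cycle, eight steps are $+3$ and six are $-4$.
Let $\Delta$ be the quiver with two parallel arrows between $j$ and $j+1$ for each $j$.
We orient them so that the induced maps between the indecomposable projective modules $P_j$ go from the lower vertex to the higher one.
Then $\Delta$ is acyclic.
Let $\cD=D^b(\mathrm{mod}\,\bC\Delta)$, let $\Phi$ be the inverse Auslander--Reiten translation, and let $[\Phi]$ be its action on $K(\cD)\cong\bZ^{14}$.
We refer to \cite{Hap} for the standard facts about $\cD$ and tilting modules.

Let $\xi\in(0,1)$ be the real root of the irreducible polynomial $t^3+t-1$, and put $\eta=\xi^{-1}$ and $\lambda=\eta^7$.
Both $\xi$ and $\eta$ are roots of
\begin{equation}\label{septic}
(t^3-2)(t^4-2)-3=(t+1)(t^3+t-1)(t^3-t^2-1).
\end{equation}
For $t\in\{\xi,\eta\}$, define $\ell_t:K(\cD)\to\bQ(\xi)$ by $\ell_t(P_j)=t^{h(j)}$.

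\begin{lem}\label{spectrum}
We have $\ell_t\circ[\Phi]=t^7\ell_t$ for $t\in\{\xi,\eta\}$.
Moreover $\lambda$ is a simple eigenvalue of $[\Phi]$, and all other eigenvalues have smaller absolute value.
\end{lem}

\begin{proof}
Let $A=\bC[x^{\pm1},y^{\pm1}]/((x-2)(y-2)-3,\ x^8-y^6)$.
Eliminating $y=y(x)=2+3/(x-2)$ gives $A\cong\bC[x]/(x^8(x-2)^6-(2x-1)^6)$, so $\dim A=14$.
Define $\mu_j\in A$ by $\mu_0=1$, with $\mu_{j+1}=x\mu_j$ at a step $+3$ and $\mu_{j+1}=y^{-1}\mu_j$ at a step $-4$.
This is consistent around the cycle since $x^8=y^6$.
Let $\Pi:K(\cD)\otimes\bC\to A$ send $[P_j]$ to $\mu_j$.

We show that $\Pi(\Phi P_j)=xy\mu_j$ by induction on $h(j)$.
The Auslander--Reiten triangle starting at $P_j$ gives
\begin{equation*}
[P_j]+[\Phi P_j]=2[P'_{j+1}]+2[P'_{j-1}],
\end{equation*}
where $P'_i=P_i$ if $h(i)>h(j)$ and $P_i'=\Phi P_i$ otherwise.
In either case $\Pi(P'_{j+1})=x\mu_j$ and $\Pi(P'_{j-1})=y\mu_j$.
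So $\Pi(\Phi P_j)=(2x+2y-1)\mu_j=xy\mu_j$.
By \eqref{septic} we may evaluate at $(x,y)=(t^3,t^4)$, which proves the first claim.

Every monomial $x^ay^b\in A$ equals $(xy)^n\mu_j$ for some $n\in\bZ$, where $j\equiv a-b\pmod{14}$.
Thus $\Pi$ is surjective, hence bijective.
The eigenvalues of $[\Phi]$ are therefore the values of $xy$ at the points of $\mathrm{Spec}\,A$, counted with multiplicity.
Suppose $\lvert xy\rvert\geq\eta^7$ at such a point.
As $\lvert x\rvert^4=\lvert y\rvert^3$, we get $\lvert x\rvert\geq\eta^3=\eta^2+1>2$ and $\lvert y\rvert\geq\eta^4$.
Then
\begin{equation*}
3=\lvert x-2\rvert\,\lvert y-2\rvert\geq(\eta^3-2)(\eta^4-2)=3,
\end{equation*}
and equality forces $(x,y)=(\eta^3,\eta^4)$.
This point has multiplicity one, because $x^8-y(x)^6$ has positive derivative on $(2,\infty)$.
\end{proof}

Let $\cH\subset\cD$ consist of the objects $X$ such that $\Phi^nX$ is a module for all large $n$.
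It is $\Phi$-invariant, and
\begin{equation}\label{hereditary}
\Hom(X,Y[i])=0\qquad\text{for }X,Y\in\cH\text{ and }i\neq0,1.
\end{equation}
Since $\Delta$ is connected and not Dynkin, every $P_j$ lies in $\cH$.
An indecomposable module outside $\cH$ is preinjective, that is, of the form $\Phi^{-n}P_j[1]$.
Hence every indecomposable object of $\cD$ lies in a shift of $\cH$.

Let $R$ be the cokernel of the injection $P_1\to P_2^{\oplus2}$ given by the two arrows, and put $T=R\oplus\bigoplus_{j\neq1}P_j$.

\begin{lem}\label{tilting}
The module $T$ is a tilting module lying in $\cH$, and $R$ is indecomposable.
There is a linear combination $\gamma\in K(\cD)$ of the classes of all the indecomposable summands of $T$, with positive integer coefficients, such that $\ell_\xi(\gamma)=0$.
\end{lem}

\begin{proof}
The only higher neighbour of the vertex $1$ is $2$.
So every map $P_1\to P_j$ with $j\neq1$ factors through $P_2^{\oplus2}$, which means that $\mathrm{Ext}^1(R,P_j)=0$.
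The group $\mathrm{Ext}^1(R,R)$ is a quotient of $\mathrm{Ext}^1(R,P_2^{\oplus2})$, so it vanishes too.
As $T$ generates $\cD$, it is a tilting module.
We have $\dim\mathrm{End}(R)=\chi(R,R)=4+1-4=1$, so $R$ is indecomposable.
It is not preinjective, because $\ell_\eta(R)=2\eta^6-\eta^3>0$ whereas $\ell_\eta(\Phi^{-n}P_j[1])<0$.
Thus $T\in\cH$.

The values of $\ell_\xi$ on the summands of $T$ include the $\bQ$-basis $\xi^7,\xi^8,\xi^9$ of $\bQ(\xi)$.
They also include
\begin{equation*}
\ell_\xi(R)=2\xi^6-\xi^3=-\xi^7-\xi^8\qquad\text{and}\qquad\xi^{11}=\xi^8-\xi^9,
\end{equation*}
where we used $t^5+t^4+2t^3-1=(t^3+t-1)(t^2+t+1)$.
Hence every element of $\bQ(\xi)$, and in particular $-\ell_\xi(T)$, is a nonnegative rational combination of these values.
Adding $[T]$ to such a combination and clearing denominators gives $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sharp}]
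(1)
We begin with $\cD=D^b(\mathrm{mod}\,\bC\Delta)$.
Let $p\in\bZ[t]$ be the minimal polynomial of $\lambda$, and put $W=\ker p([\Phi])$ and $\Gamma=K(\cD)/W$.
Then $\Gamma$ is a lattice on which $\Phi$ acts, and $\rho([\Phi]_\Gamma)<\lambda$ by Lemma \ref{spectrum}.

The Euler form is nondegenerate, so $\ell_\xi=\chi(-,e)$ for some $e\in K(\cD)\otimes\bQ(\xi)$.
From $\ell_\xi\circ[\Phi]=\lambda^{-1}\ell_\xi$ we get $[\Phi]e=\lambda e$.
Since $\lambda$ is a simple eigenvalue, the Galois conjugates of $e$ span $W\otimes\bC$.
As $\chi(\gamma,e)=\ell_\xi(\gamma)=0$ and $\gamma$ is integral, $Z\coloneqq\chi(\gamma,-)$ factors through $\Gamma$.

Let $\cB\simeq\mathrm{mod}\,\mathrm{End}(T)$ be the heart consisting of the objects $X$ with $\Hom(T,X[i])=0$ for $i\neq0$.
The coefficients of $\gamma$ are positive, so $Z$ is positive on the nonzero objects of $\cB$.
Example \ref{algebraic} gives $\sigma\in\Stab_\Gamma(\cD)$ with $\cP_\sigma(0)=\cB$.
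This is also a stability condition with respect to $K(\cD)$, and masses do not depend on the lattice.
So \eqref{yomdin}, applied to $K(\cD)$, gives
\begin{equation*}
h_{\sigma,0}(\Phi)\geq\log\lambda>\log\rho([\Phi]_\Gamma).
\end{equation*}

Since $T\in\cH$, we have $\cH\subset\cP_\sigma[-1,0]$ by \eqref{hereditary}.
An indecomposable object $X\in\cB$ therefore lies in $\cH$ or in $\cH[1]$.
Both are $\Phi$-invariant, so $\Phi^nX\in\cP_\sigma[-1,1]$.
This proves $d(\Phi^n\cdot\sigma,\sigma)\leq1$ for all $n\in\bZ$.

(2)
Next we modify $\cD$ so that $\Gamma$ becomes the numerical Grothendieck group.
Let $\mathsf C$ be the dg category of bounded complexes of finitely generated projective $\bC\Delta$-modules.
Lift $\Phi$ to a dg functor $\Theta:\mathsf C\to\mathsf C$, given by tensoring with a bounded complex of finitely generated projective bimodules.
Write
\begin{equation*}
q(t)\coloneqq t^{\deg p}p(1/t)=1+\sum_{i=1}^{\deg p}q_it^i,
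\end{equation*}
and choose finite dimensional graded vector spaces $V_i$ of Euler characteristic $q_i$.
Let $\mathsf C'$ be the trivial square-zero extension of $\mathsf C$ with the same objects and
\begin{equation*}
\mathsf C'(X,Y)=\mathsf C(X,Y)\oplus\bigoplus_{i=1}^{\deg p}\mathsf C(X,\Theta^iY)\otimes V_i.
\end{equation*}
Let $\cD'$ be the homotopy category of its pretriangulated hull, and let $\iota:\cD\to\cD'$ be the natural functor.
Applying $\Theta$ to each summand defines a quasi-equivalence of $\mathsf C'$.
It induces an autoequivalence $\Phi'$ of $\cD'$ with $\Phi'\iota\cong\iota\Phi$.

Let $S_1,\dots,S_{14}$ be the simple objects of $\cB$.
If we place the $V_i$ in sufficiently large cohomological degrees, then $\Hom^{\leq0}(\iota S_a,\iota S_b)=\Hom^{\leq0}(S_a,S_b)$ for all $a,b$.
The objects $\iota S_a$ generate $\cD'$, so by Example \ref{algebraic} they are the simple objects of a heart $\cB'$.
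In particular $\iota$ identifies $K(\cD)$ with $K(\cD')$.
The Euler form of $\cD'$ is
\begin{equation*}
\chi'(u,w)=\chi\bigl(u,q([\Phi])w\bigr)=\chi\bigl([\Phi]^{-\deg p}p([\Phi])u,w\bigr),
\end{equation*}
whence $\cN(\cD')=K(\cD)/W=\Gamma$.
So $\cB'$ and $Z$ define a numerical stability condition $\sigma'$.
The functor $\iota$ preserves semistable objects, phases and masses, so $h_{\sigma',0}(\Phi')\geq\log\lambda$.
For the same reason $\Phi'^n\iota S_a\in\cP_{\sigma'}[-1,1]$ for all $a$ and $n$, and thus $d(\Phi'^n\cdot\sigma',\sigma')\leq1$.
\end{proof}

\subsection{A category containing phantoms}\label{phantom-sec}

\begin{proof}[Proof of Theorem \ref{main-phantom}]
Let $X$ be the blow-up of $\mathbb P^2$ at ten general points.
The category $\Db(X)$ has a full exceptional collection.
By \cite{Kra}, it also has a semiorthogonal decomposition $\langle\cA,\cB\rangle$ with $\cA\neq0$ and $K(\cA)=0$.

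Let $Y_0$ be a smooth rational surface with an automorphism $f$ whose spectral radius on $\mathrm{Pic}(Y_0)$ is greater than $1$ \cite{McM}.
It has a full exceptional collection of line bundles $L_1,\dots,L_n$ \cite{HP}.
By the holomorphic Lefschetz formula, every automorphism of a rational surface has a fixed point.
Blowing up a fixed point $n$ times in succession, we obtain $Y=Y_n\to\dots\to Y_0$, and $f$ lifts to each $Y_j$.
Let $N_j\in\Db(Y)$ be the pullback of the structure sheaf of the exceptional curve of $Y_j\to Y_{j-1}$, and denote the pullback of $L_i$ again by $L_i$.
By the blow-up formula \cite{Orl}, $L_1,\dots,L_n,N_1,\dots,N_n$ is an exceptional collection.
We have $\Hom^\bullet(L_i,N_j)=\bC$ and $f^*N_j\cong N_j$, and $f^*$ preserves $\langle L_1,\dots,L_n\rangle$.

For $0\leq k\leq n$, consider the admissible subcategory
\begin{equation*}
\cD_k=\langle\cA\boxtimes L_1,\dots,\cA\boxtimes L_k,\ \cB\boxtimes N_{n-k+1},\dots,\cB\boxtimes N_n\rangle\subset\Db(X\times Y).
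\end{equation*}
Put $\cD=\cD_n$.
The functor $(\mathrm{id}\times f)^*$ restricts to an autoequivalence $\Phi$ of $\cD$.
Since $K(\cA)=0$, the group $K(\cD)$ is the direct sum of the groups $K(\cB\boxtimes N_j)$, so $\Phi$ acts on it trivially.

We claim that $\cD$ has a full exceptional collection.
Let $\mathcal C_k=\langle\cA\boxtimes L_k,\cB\boxtimes N_{n-k+1}\rangle$ be generated by the two middle components of $\cD_k$.
The right adjoint of $-\boxtimes L_k$ sends $A\boxtimes L_k$ to $A$ and $B\boxtimes N_{n-k+1}$ to $B$.
By adjunction, it is bijective on morphisms out of $\cA\boxtimes L_k$.
It is fully faithful on $\cB\boxtimes N_{n-k+1}$, being inverse to $-\boxtimes N_{n-k+1}$ there.
Morphisms from the second component to the first vanish on both sides.
So it gives an equivalence $\mathcal C_k\simeq\Db(X)$.
Mutating $\mathcal C_k$ to the right end, we get $\cD_k=\langle\cD_{k-1},\mathcal C_k'\rangle$ with $\mathcal C_k'\simeq\Db(X)$.
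The claim follows by induction, and in particular $K(\cD)=\cN(\cD)$.

After suitable shifts, the members $S_i$ of a full exceptional collection satisfy the conditions of Example \ref{algebraic}.
Let $\sigma$ be the resulting stability condition with all $Z(S_i)=1$.
For any $E\neq0$, there are $i,j$ with $\Hom(S_i[\phi_\sigma^+(E)],E)\neq0$ and $\Hom(E,S_j[\phi_\sigma^-(E)])\neq0$.
The cohomology sheaves of the complexes $\Phi^kS_i$ lie in a range of degrees independent of $k$, and $X\times Y$ is smooth.
Hence the phases of these complexes are bounded, and $\sup_kd(\Phi^k\cdot\sigma,\sigma)<\infty$.

Finally, every $E$ is an iterated extension of $m_\sigma(E)$ shifts of the $S_i$, so $\dim\Hom^\bullet(F,E)\leq C_Fm_\sigma(E)$ for each fixed $F$.
For $0\neq A\in\cA$, the K\"unneth formula gives
\begin{equation*}
\dim\Hom^\bullet\bigl(A\boxtimes L_i,\Phi^k(A\boxtimes L_j)\bigr)\geq\lvert\chi(L_i,(f^*)^kL_j)\rvert.
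\end{equation*}
The classes of the $L_i$ form a basis of $K(\Db(Y_0))$, on which $\chi$ is nondegenerate and $f^*$ has spectral radius greater than $1$.
So the maximum over $i,j$ of the right-hand side grows exponentially in $k$.
Thus $h_{\sigma,0}(\Phi)>0$.
\end{proof}

\section{Further questions}

Three problems are left open.

First, our results on the categorical entropy assume a mass--Hom bound, and this bound can fail on a smooth projective surface \cite{LiZ}.
We do not know whether $h_0(\Phi)=\log\rho(\Phi)$ holds for every compatible triple on a saturated category.

Second, Theorem \ref{main-sharp} shows that the constant $1$ is optimal for saturated categories, and also for numerical stability conditions, but it does not treat both restrictions together.
For numerical stability conditions on saturated categories, Theorems \ref{main-ball} and \ref{main-phantom} show only that the best constant is finite and at least $1$.

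Third, Proposition \ref{narrow} loses an arbitrarily small exponential factor.
It therefore does not decide whether $h^\mathrm{pol}_{\sigma,0}(\Phi)=s(\Phi)$ for every Poincar\'e triple.

\end{document}
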